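\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1}:}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

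\title[Entangled sets of any prescribed degrees]{There may be entangled sets of any prescribed degrees and of no others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The degree of an uncountable set of reals is the supremum of the $n$ for which it is $n$-entangled. We show that any $S\subseteq\{2,3,\dots,\infty\}$ can be exactly the set of degrees of the $2$-entangled sets, with the continuum arbitrarily large and without large cardinals. In particular, there may be $2$-entangled sets all of which are $n$-entangled and none of which is $(n+1)$-entangled, or all of which are entangled. This solves a problem of Cruz. We also determine the possibilities under Martin's axiom: (1) MA excludes $\infty$, as is known, and it turns any $2k$-entangled set into a set of degree exactly $k$. (2) There are no other restrictions. (3) For finite $S$, the P-ideal dichotomy can be added to MA.
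\end{abstract}
\maketitle

Abraham and Shelah \cite{AS} invented entangled sets to show that Martin's axiom does not imply Baumgartner's axiom \cite{B}, which says that any two $\aleph_1$-dense sets of reals are isomorphic. An uncountable $X\subseteq\R$ is \emph{$n$-entangled} if, for every uncountable set $\A$ of pairwise disjoint injective $n$-tuples from $X$ and every $\tau\in\{+,-\}^n$, there are distinct $a,b\in\A$ such that $a(i)<b(i)$ exactly when $\tau(i)=+$. It is \emph{entangled} if this holds for all $n$. The property gets stronger as $n$ grows, so we define the \emph{degree} of $X$ and the \emph{spectrum} by
\begin{align*}
\deg(X)&=\sup\{n: X\text{ is $n$-entangled}\},\\
\Spec&=\{\deg(X): X\subseteq\R\text{ is $2$-entangled}\}\subseteq\{2,3,\dots,\infty\}.
\end{align*}

Much of the literature can be read as information about the spectrum. Todor\v{c}evi\'c showed that it contains $\infty$ under CH \cite{T85} and is empty under his open coloring axiom \cite{T89}. Under MA it omits $\infty$ \cite{AS}, but by Abraham, Rubin and Shelah \cite{ARS} it may still be infinite. Guzm\'an and Todor\v{c}evi\'c \cite{GT} found a model of MA and the P-ideal dichotomy (PID) in which it is non-empty. Carroy, Levine and Notaro \cite{CLN} proved that under CH it contains every integer $n\geq2$, and asked whether it can have $n$ as its maximum. Cruz \cite{Cruz} showed that it can, in a model of MA+PID obtained from a supercompact cardinal. For later work on $2$-entangled Suslin lines and on a weakening of $2$-entangledness, see \cite{MP} and \cite{N}.

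Cruz's theorem locates the top of the spectrum and leaves open what lies below it. His paper raises the following question.

\begin{problem}[\cite{Cruz}]\label{cruzproblem}
Let $n\geq 2$. Can $2$-entangled sets exist and all be $n$-entangled? Can they exist and all be entangled?
\end{problem}

We show that the whole spectrum can be prescribed. Call a cardinal $\kappa\geq\aleph_2$ \emph{suitable} if it is regular and is not the successor of a cardinal of countable cofinality.

\begin{theorem}[Under GCH]\label{main}
Let $S\subseteq\{2,3,\dots,\infty\}$ and let $\kappa$ be suitable. There is a cofinality preserving extension satisfying $\mathfrak c=\kappa$, MA$(\sigma\text{-centered})$ and
$$\Spec=S.$$
In it there are sets $\E_n$ of degree $n$, for $n\in S$, such that every $2$-entangled set has an uncountable subset which is isomorphic or anti-isomorphic to a subset of some $\E_n$.
\end{theorem}

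The cases $S=\{n\}$ and $S=\{\infty\}$ answer both parts of Problem \ref{cruzproblem} positively. When $S=\{n\}$, there are moreover no $(n+1)$-entangled sets. The fragment of MA in Theorem \ref{main} cannot be enlarged to $\sigma$-linked forcings, for the following reason.

\begin{theorem}[Under MA$_{\aleph_1}(\sigma\text{-linked})$]\label{halving}
Let $2\leq k<\omega$. If there is a $2k$-entangled set, then there is a set of degree exactly $k$.
\end{theorem}

Say that $S\subseteq\{2,3,\dots,\infty\}$ is \emph{admissible} if $\infty\notin S$, and $k\in S$ whenever $2\leq k\leq n/2$ for some $n\in S$.

\begin{theorem}\label{MAtheorem}
Under MA the spectrum is admissible. Conversely, let $S$ be admissible.
\begin{enumerate}
\item If GCH holds and $\kappa$ is suitable, then some cofinality preserving extension satisfies MA, $\mathfrak c=\kappa$ and $\Spec=S$.
\item If $S$ is finite and there is a supercompact cardinal, then some forcing extension satisfies MA, PID and $\Spec=S$.
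\end{enumerate}
\end{theorem}

Part (2) with $\max S=n$ contains the main theorem of \cite{Cruz}. We will also see that the forcing axiom used there makes the spectrum exactly $\{2,\dots,\lfloor n/2\rfloor\}\cup\{n\}$. Note that the first part of Problem \ref{cruzproblem} has a positive answer together with MA if and only if $n\leq3$. Part (2) is the only result that depends on the iteration theorem of \cite{GT}, which we use in the form given in \cite{Cruz}. We have not been able to add PID in the remaining cases.

\begin{problem}
Is every $S$ the spectrum in some model of PID? Is MA+PID consistent with an infinite spectrum?
\end{problem}

Our forcings come from the club method and the explicit contradiction method of \cite{AS,ARS}. The idea of destroying $(n+1)$-entangledness by avoiding the constant types on tuples separated by elementary submodels is due to Cruz \cite{Cruz}. What is new is the property being preserved. Entangledness speaks about two tuples at a time, whereas we preserve a property of finite configurations of every size. It allows us to prove that any set of reals can either be made to follow the order of some $\E_n$ on an uncountable subset, or be made not $2$-entangled.

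\emph{Section} \ref{notation} fixes notation, and \emph{Section} \ref{patterns} contains the finite combinatorics. \emph{Section} \ref{rich} introduces the preserved property and the basic forcing. Theorem \ref{main} is proved in \emph{Section} \ref{destruction}. Theorem \ref{halving} and Theorem \ref{MAtheorem}(1) are proved in \emph{Section} \ref{MAsection}, and Theorem \ref{MAtheorem}(2) in \emph{Section} \ref{PIDsection}.

\section{Notation}\label{notation}

A \emph{tuple} is an element of $\R^N$ for a finite index set $N$. Two tuples are \emph{disjoint} if they share no entry. A \emph{family} always means an uncountable set of pairwise disjoint tuples with a common index set, and to \emph{thin} a set is to pass to an uncountable subset. Uncountably many tuples in $\R^N$ can be thinned to a family whenever each real occurs in only finitely many of them.

A \emph{type} on $N$ is an element of $\{+,-\}^N$. For disjoint $a,b\in\R^N$, the type $\type(a,b)$ has value $+$ at $i$ if and only if $a(i)<b(i)$. A family \emph{realizes} the types of its pairs. We write $\Gamma_k$ for the set of non-constant types on $k$. A \emph{box} is a product of open intervals with rational endpoints. A set of reals \emph{embeds} in another if there is a strictly increasing or strictly decreasing map from the first into the second; we call such maps \emph{monotone}. Being $n$-entangled passes to uncountable subsets and to monotone images. MA includes $\mathfrak c>\aleph_1$.

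Clubs are subsets of $\omega_1$. A set of countable ordinals is \emph{separated by} a club $C$ if for any two of its elements $\alpha<\beta$ there is $\delta\in C$ with $\alpha<\delta\leq\beta$. A club $C$ is \emph{fast} for a collection of clubs if $C\setminus D$ is countable for each $D$ in the collection. We use two hypotheses.
\begin{itemize}
\item[FC:] Every collection of at most $\mathfrak c$ clubs has a fast club.
\item[$(\star_\kappa)$:] $\kappa=\kappa^{<\kappa}\geq\aleph_2$ is regular, $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, and every collection of fewer than $\kappa$ clubs has a fast club.
\end{itemize}
By diagonal intersection, CH implies FC and GCH implies $(\star_{\aleph_2})$. If GCH holds and $\kappa$ is suitable, then $(\star_\kappa)$ is forced by the countable support iteration, of length $\kappa$, of Jensen's forcing for adding a club that is fast for all ground model clubs. This iteration is $\sigma$-closed and $\aleph_2$-cc. This way of relaxing CH is taken from \cite[Section 5]{ARS}.

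Under $(\star_\kappa)$, FC holds after any finite support iteration, of length less than $\kappa$, of ccc forcings of size less than $\kappa$. Indeed, the continuum stays below $\kappa$, and every new club contains an old one.

\section{Some preliminaries on patterns}\label{patterns}

An \emph{$N$-pattern} is a finite non-empty set $A$ with linear orders $<_i$ for $i\in N$. Types of pairs in $A$ are defined as for tuples. For $N'\subseteq N$, the \emph{reduct} $A\res N'$ forgets the other orders, and $A$ is an \emph{expansion} of it. A \emph{class} is a collection of $N$-patterns closed under isomorphisms and substructures. If $N$ is the disjoint union of sets $N_j$ and $\K_j$ is a class of $N_j$-patterns, then $\prod_j\K_j$ is the class of all $A$ with $A\res N_j\in\K_j$ for each $j$.

The pattern $A[B]$ is $A\times B$ with each order lexicographic. Its \emph{fibers} $\{a\}\times B$ are copies of $B$, and every transversal of the fibers is a copy of $A$.

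Let $A,B$ be disjoint $N$-patterns and $I\subseteq N$. An \emph{$I$-arrangement} of $A$ and $B$ consists of linear orders $\prec_i$ on $A\cup B$, for $i\in I$, each extending the orders $<_i$ of $A$ and of $B$. A \emph{solution} is an $N$-pattern on $A\cup B$ which has $A$ and $B$ as substructures and in which $<_i$ is $\prec_i$ for all $i\in I$.

Each index $i$ will carry a \emph{sort} $w(i)\in\{0,2,3,\dots,\infty\}$. A set $J$ of indices is \emph{small} if $|J|\leq w(i)$ for all $i\in J$, and \emph{very small} if $|J|<w(i)$ for all $i\in J$. Both notions pass to subsets, and a proper subset of a small set is very small. Any two indices of non-zero sort form a small set. An index of sort $0$ lies in no small set.

\begin{definition}[Good classes]
A class $\K$ of $N$-patterns is \emph{good} if:
\begin{enumerate}[label=(G\arabic*)]
\item for every small $J\subseteq N$ and every type $\tau$ on $J$, there is a two-point pattern $\{a,b\}\in\K$ with $\type(a,b)\res J=\tau$;
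\item $A[B]\in\K$ whenever $A,B\in\K$;
\item for every very small $I\subseteq N$, each $I$-arrangement of two members of $\K$ has a solution in $\K$.
\end{enumerate}
It is \emph{weakly good} if it satisfies (G1). A finite set of $N$-patterns is \emph{unavoidable} if it meets every good class.
\end{definition}

The case $J=\emptyset$ of (G1) provides a two-point member. By (G2), finitely many members of $\K$ embed in a common member. Hence $\K$ is closed under \emph{lexicographic sums}, in which the points of one member are replaced by possibly different members. By induction, (G3) extends to arrangements of finitely many members.

\begin{lemma}\label{basic}
The following statements hold, and they remain true if ``good'' is read as ``weakly good'' throughout, including in the definition of ``unavoidable''.
\begin{enumerate}
\item The class of all $N$-patterns is good. Reducts and products of good classes are good.
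\item A class contains a good class if and only if it meets every unavoidable set. Being unavoidable is absolute for forcing extensions.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate; in a product, each requirement is met one factor at a time. For (2), view a class as a subset of the countable set of isomorphism types. Each instance of the requirements mentions finitely many isomorphism types, so the good classes form a compact set. If $\LL$ contains no good class, this set is covered by the open sets $\{\K:A\in\K\}$ with $A\notin\LL$. A finite subcover gives an unavoidable set disjoint from $\LL$. The converse is trivial. By compactness again, $\F$ is unavoidable exactly when finitely many instances of the requirements already force a class to meet $\F$, and this is absolute.
\end{proof}

The next lemma says that goodness survives the addition of an arbitrary linear order. Passing to a minimal class of expansions is a familiar device in structural Ramsey theory; compare the ordering property in \cite{KPT}.

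\begin{lemma}[Expansion lemma]\label{expansion}
Let $t\in N$ have sort $0$, and let $\LL$ be a class of $N$-patterns whose reduct to $N\setminus\{t\}$ contains a good class $\K$. Then $\LL$ contains a good class.
\end{lemma}
\begin{proof}
Each pattern has finitely many expansions. So by Zorn's lemma we may shrink $\LL$ until it is minimal among the classes whose reduct is $\K$. We show that $\LL$ is now good. Condition (G1) is inherited from $\K$. Fix $A_0,A_1\in\LL$.

\claim{1} There is $B\in\K$ such that every expansion of $B$ in $\LL$ contains copies of $A_0$ and $A_1$.

\smallskip
If no member of $\K$ worked for $A_0$, then the members of $\LL$ containing no copy of $A_0$ would form a smaller class with reduct $\K$. The same applies to $A_1$. Embed the two resulting patterns in a common $B\in\K$.

\medskip
Fix this $B$ and put $m=|B|$. Let $P\in\K$ have two points, and define $C_1=B$ and $C_{l+1}=B[P[C_l]]$.

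\claim{2} For every linear order $<$ on $C_l$ there are copies $B^1<\dots<B^l$ of $B$ inside $C_l$.

\smallskip
We use induction on $l$. The $<$-least points of the fibers of $C_{l+1}$ form a copy of $B$. Let $c$ be the largest of them. The fiber of $c$ consists of two copies of $C_l$. One of them omits $c$, so it lies above $c$, and the inductive hypothesis applies to it.

\medskip
\emph{Proof of (G2).} Expand $B[C_m]$ to a member of $\LL$. In the fiber over $b\in B$, fix copies $B^1_b<_t\dots<_tB^m_b$ of $B$. For $l=1,\dots,m$, let $b_l$ be the point $b$, among those not yet chosen, for which the $<_t$-maximum of $B^l_b$ is least. In the order $<_t$ we have
$$\max B^l_{b_l}\leq\max B^l_{b_{l+1}}<\min B^{l+1}_{b_{l+1}}.$$
So the sets $B^l_{b_l}$ are pairwise non-interleaving in $<_t$, as they are in all the other orders. By Claim 1, each of them contains a copy of $A_1$, and any transversal of them contains a copy of $A_0$. Hence $A_0[A_1]\in\LL$.

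\emph{Proof of (G3).} Let $\langle\prec_i\rangle_{i\in I}$ be an arrangement of $A_0$ and $A_1$, with $I$ very small. If $I=\emptyset$, a lexicographic sum is a solution, so assume $I\neq\emptyset$. Let $M$ be a large integer. Take disjoint copies $B_s$ of $B$ for $s\in([M]^m)^I$. For $i\in I$, assign to the $r$-th point of $(B_s,<_i)$ the $r$-th element of $s_i$, and call it the \emph{$i$-position} of that point. By (G3) for $\K$, some $C\in\K$ has universe $\bigcup_sB_s$, has each $B_s$ as a substructure, and is such that a smaller $i$-position implies being $<_i$-smaller for all $i\in I$.

Expand $C$ to a member of $\LL$, and color $s$ by the expansion of $B$ induced on $B_s$. By the product Ramsey theorem \cite[Section 5.1]{GRS}, if $M$ is large enough there are $H_i\subseteq M$ of size $(|A_0|+|A_1|+1)(m+1)$ such that the color has a constant value $B^+$ on $\prod_i[H_i]^m$. Fix embeddings of $A_0$ and $A_1$ in $B^+$.

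For each $i\in I$, give the points of $A_0\cup A_1$ distinct positions in $H_i$, increasing with $\prec_i$. Leave at least $m$ unused elements of $H_i$ before, between and after them. Then for each $l<2$ there is $s^l\in\prod_i[H_i]^m$ such that the copy of $A_l$ in $B_{s^l}$ occupies the positions given to $A_l$. These two copies are disjoint, and their union is a solution.
\end{proof}

Say that an index $i$ \emph{dictates} an index $t$ in $\K$ if either $<_t$ equals $<_i$ in all members of $\K$, or $<_t$ is the reverse of $<_i$ in all members of $\K$. The next lemma is the heart of the paper. The cycle in its proof is the Condorcet cycle behind Arrow's theorem \cite{Arrow}.

\begin{lemma}[Stacking lemma]\label{stacking}
Let $\K$ be good and $I$ very small, and suppose that no $i\in I$ dictates $t$ in $\K$. Then every $I$-arrangement of $A,B\in\K$ has a solution in $\K$ with $A<_tB$.
\end{lemma}
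\begin{proof}
If $I=\emptyset$, take a lexicographic sum. Otherwise, the hypothesis gives $L\geq2$ and two-point patterns $\{p_l,p'_l\}\in\K$, for $l<L$, with $p_l<_tp'_l$ and with the following property: for each $i\in I$, both $p_l<_ip'_l$ and $p'_l<_ip_l$ occur as $l$ varies. Read the subscripts modulo $L$. As both signs occur in each coordinate, there are $v_0,\dots,v_{L-1}\in\R^I$ such that $v_{l+1}(i)-v_l(i)$ is positive if $p_l<_ip'_l$ and negative otherwise.

Let $D_l\in\K$ be the lexicographic sum in which $p_l$ is replaced by a copy $A_l$ of $A$, and $p'_l$ by a copy $B_{l+1}$ of $B$. Thus $A_l<_tB_{l+1}$. We now arrange $D_0,\dots,D_{L-1}$. In the order indexed by $i\in I$, the sets $A_l\cup B_l$ are intervals. They are listed by increasing $v_l(i)$, with ties broken arbitrarily, and each is ordered as in the given arrangement of $A$ and $B$. By the choice of the $v_l$, this extends the order $<_i$ of each $D_l$.

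Take a solution in $\K$, and choose $l$ for which the $<_t$-maximum of $A_l$ is least. Then $\max A_l\leq\max A_{l-1}<\min B_l$ in the order $<_t$. So $A_l\cup B_l$ is as required.
\end{proof}

\begin{lemma}\label{antichain}
Let $k\geq2$, let $N$ be the disjoint union of $N_0,\dots,N_{k-1}$, let $t_j\in N_j$, and let $\K_j$ be a good class of $N_j$-patterns. Call $j$ \emph{loose} for $J\subseteq N$ if $J\cap N_j$ is very small and none of its elements dictates $t_j$ in $\K_j$. Suppose that some $j$ is loose for each small set, and that two different $j$ are loose for each very small set. Then the class of all $A\in\prod_j\K_j$ in which no pair has a type constant on $\{t_0,\dots,t_{k-1}\}$ is good.
\end{lemma}
\begin{proof}
(G2) holds because every pair in $A[B]$ has the type of a pair in $A$ or in $B$. For (G3), solve the arrangement separately in each $\K_j$. By Lemma \ref{stacking} we can have $A<_{t_j}B$ for one loose $j$, and $B<_{t_{j'}}A$ for another loose $j'$.

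For (G1), let $\tau$ be a type on a small $J$, and let $j$ be loose for $J$. First realize the relevant part of $\tau$ in each $\K_{j'}$ with $j'\neq j$. Lemma \ref{stacking}, applied to one-point patterns, shows that $\K_j$ realizes the remaining part of $\tau$ with either sign at $t_j$. Choose the sign opposite to the one at some other $t_{j'}$.
\end{proof}

\section{Preservation of richness}\label{rich}

Fix pairwise disjoint sets of reals $\E_n$ of size $\aleph_1$, where $n$ ranges over a subset of $\{2,3,\dots,\infty\}$, and let $\E$ be their union. An \emph{$\E$-tuple} is an injective tuple $e$ with $e(i)\in\E_{w(i)}$ for every index $i$. An \emph{$\E$-family} is a family of $\E$-tuples with a fixed sorted index set.

A finite set of pairwise disjoint tuples is a pattern under the coordinatewise orders. For $D\subseteq\R^N$, let $\Age(D)$ be the class of patterns obtained in this way from subsets of $D$. Small perturbations do not change such a pattern. Hence, if $D$ lies in the closure of a family $\A$, then $\Age(D)\subseteq\Age(\A)$.

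\begin{definition}[Rich sets]
$\E$ is \emph{rich} if the age of every $\E$-family contains a good class. It is \emph{weakly rich} if the same holds with weakly good classes, that is, if every $\E$-family with a small index set realizes all types.
\end{definition}

Everything in this section holds both as stated and in the \emph{weak sense}, where ``good'' and ``rich'' are read as ``weakly good'' and ``weakly rich''. The proofs are the same, since Lemma \ref{basic} is all that they use about good classes.

\begin{lemma}\label{easy}
If $\E$ is the set of reals added by the forcing for $\aleph_1$ Cohen reals, partitioned according to a ground model partition of $\omega_1$, then $\E$ is rich. Richness is preserved by $\sigma$-centered forcings, by forcings that add no reals, and at limit stages of finite support ccc iterations.
\end{lemma}
\begin{proof}
In the Cohen extension, the closure $F$ of an $\E$-family is coded using countably many of the Cohen reals. Some member of the family involves none of these, so it is Cohen generic over a model containing the code. It therefore avoids the boundary of $F$. Thus $F$ has non-empty interior, and the age of the family contains all patterns.

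For the rest, suppose that a condition $p$ in the generic filter forces that $\dot\A$ is an $\E$-family whose age misses the unavoidable set $\F$. Let $\A$ be its interpretation. It suffices to find, in a smaller model where $\E$ is rich, a set $D$ of $\E$-tuples which contains uncountably many members of $\A$ and satisfies $\Age(D)\cap\F=\emptyset$. Indeed, a maximal pairwise disjoint subset of $D$ chosen in that model must be uncountable, and this contradicts richness there.

If no reals are added, or at a limit of uncountable cofinality, let $D$ consist of the $\E$-tuples in the closure of $\A$. At a limit of countable cofinality, let $D$ consist of the tuples forced into $\dot\A$ by conditions in a long enough proper initial part of the generic filter. For a $\sigma$-centered forcing, let $D$ consist of the tuples forced into $\dot\A$ by extensions of $p$ lying in one suitably chosen centered piece.
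\end{proof}

We now isolate a condition under which a homogeneous set can be added without harming $\E$. Let $Y=\{y_\xi:\xi<\omega_1\}\subseteq\R^d$ be an injectively enumerated family, and let $k\geq1$. Let $\Gamma$ be a set of types on $k\times d$ that is closed under reversing all signs. For $h=\{\xi_0<\dots<\xi_{k-1}\}\subseteq\omega_1$, put $y_h=y_{\xi_0}\cat\cdots\cat y_{\xi_{k-1}}$. A \emph{$\Gamma$-clique} is a set of pairwise disjoint $h\in[\omega_1]^k$ such that $\type(y_h,y_{h'})\in\Gamma$ for any two of them. A set $H\subseteq[\omega_1]^k$ is \emph{large} if, for every club $C$, it has members separated by $C$ with arbitrarily large minimum.

\begin{definition}[Free pairs]
A \emph{$Y$-family} is a family of tuples $y\cat e$, where $y\in Y$ and the \emph{parameters} $e$ are $\E$-tuples with a fixed, possibly empty, sorted index set. We allow $y$ and $e$ to share entries.

Let $\A_0,\dots,\A_{k-1}$ be $Y$-families, and write the index set of $\A_j$ as $(\{j\}\times d)\cup N_j$, with all these sets disjoint. Consider the patterns in $\prod_j\Age(\A_j)$ in which every pair has a type whose restriction to $k\times d$ is in $\Gamma$. Let $R(\A_0,\dots,\A_{k-1})$ be the class of their reducts to $\bigcup_jN_j$. We call $(Y,\Gamma)$ \emph{free} if $R(\A_0,\dots,\A_{k-1})$ always contains a good class.
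\end{definition}

\begin{theorem}[Under FC]\label{clique}
Suppose that $\E$ is rich, $(Y,\Gamma)$ is free and $H\subseteq[\omega_1]^k$ is large. Then there is a ccc forcing of size $\aleph_1$ which preserves the richness of $\E$ and adds an uncountable $\Gamma$-clique contained in $H$.
\end{theorem}
\begin{proof}
Enumerate $\E$ injectively in length at most $\omega_1$, and fix a large regular $\theta$. For each closed subset $F$ of a finite power of $\R$, fix a continuous $\in$-chain $\langle M^F_\xi\rangle_{\xi<\omega_1}$ of countable elementary submodels of $H(\theta)$. We require them to contain $F$, the partition of $\E$, and the enumerations of $\E$ and $Y$. Let $C_F$ be the club $\{\delta:M^F_\delta\cap\omega_1=\delta\}$. By FC there is a club $C$ which is fast for all the $C_F$.

Choose $h_\xi\in H$, for $\xi<\omega_1$, so that $h_\xi<h_\eta$ when $\xi<\eta$ and $\bigcup_\xi h_\xi$ is separated by $C$. Let $\PP$ be the set of finite $\Gamma$-cliques contained in $\{h_\xi:\xi<\omega_1\}$, ordered by reverse inclusion.

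\claim{1} Let $p_\alpha\in\PP$ for $\alpha<\omega_1$, let $e_\alpha$ be pairwise disjoint $\E$-tuples with a fixed, possibly empty, sorted index set $N$, and let $\F$ be an unavoidable set of $N$-patterns. Then there is a finite $u\subseteq\omega_1$ such that $\bigcup_{\alpha\in u}p_\alpha\in\PP$ and $\langle e_\alpha\rangle_{\alpha\in u}$ forms a copy of a member of $\F$.

\begin{proof}[Proof of claim]
We may assume that the $p_\alpha$ form a $\Delta$-system, and that $p_\alpha$ minus the root is $\{h^\alpha_0,\dots,h^\alpha_{m-1}\}$. Put
$$z_\alpha=y_{h^\alpha_0}\cat\cdots\cat y_{h^\alpha_{m-1}}\cat e_\alpha.$$
If these tuples are empty the claim is trivial. Otherwise, thin so that they form a family. By fixing boxes around the $y_{h^\alpha_s}$, we may also assume that for $s\neq s'$ the type of $y_{h^\alpha_s}$ and $y_{h^\beta_{s'}}$ does not depend on $\alpha,\beta$. This type is in $\Gamma$, as the case $\alpha=\beta$ shows. Therefore $\bigcup_{\alpha\in u}p_\alpha$ is a condition provided that
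\begin{equation}\label{diagonal}
\type(y_{h^\alpha_s},y_{h^\beta_s})\in\Gamma\quad\text{for all $s<m$ and all distinct $\alpha,\beta\in u$.}
\end{equation}

Let $F$ be the closure of the set of all $z_\alpha$, and fix $\delta^*\in C$ with $C\setminus\delta^*\subseteq C_F$. Each $z_\alpha$ is made of members of $Y$ and elements of $\E$, and each of these has an ordinal number in our enumerations. Choose $z=z_\alpha$ for which all these ordinals are at least $\delta^*$. Group the constituents of $z$ according to the interval between consecutive points of $C$ in which their ordinal falls. This cuts $z$ into blocks $z^0,\dots,z^{l-1}$, which we list in increasing order of the intervals. Each block contains at most one of the constituents from $Y$.

Let $M_j=M^F_\delta$, where $\delta$ is the left endpoint of the interval of $z^j$. Then $z^0,\dots,z^{j-1}\in M_j$, and no entry of $z^j$ is in $M_j$. Say that a tuple has the \emph{form} of $z^j$ if it consists of a member of $Y$, in case $z^j$ has one, and an $\E$-tuple with the same sorted index set as in $z^j$. Let $\mathcal D_j$ be the collection of all sets $D\in M_j$ of such tuples with $z^j\in D$. It is non-empty and closed under finite intersections. Every $D\in\mathcal D_j$ contains a family: a maximal pairwise disjoint subset of $D$ chosen in $M_j$ cannot be countable, because it would then lie inside $M_j$ and $z^j$ could be added to it.

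Take any $D_j\in\mathcal D_j$ for $j<l$. For each $s<m$, apply freeness to families inside the $k$ sets $D_j$ whose blocks contain the parts of $y_{h^\alpha_s}$. Apply richness to families inside the remaining sets $D_j$. The product of the resulting good classes is a good class of $N$-patterns, so it meets $\F$. We obtain a pattern $A$ on the whole index set of $z$ such that:
\begin{enumerate}[label=(\Roman*)]
\item $A\res N\in\F$;
\item for each $s<m$, every pair in $A$ has a type in $\Gamma$ on the indices of $y_{h^\alpha_s}$;
\item for each $j<l$, the reduct $A^j$ of $A$ to the indices of $z^j$ is in $\Age(D_j)$.
\end{enumerate}
Only finitely many patterns satisfy (I), and the $\mathcal D_j$ are closed under finite intersections. So a single $A$ works for all choices of the $D_j$. Fix it.

By reverse recursion on $j<l$ we choose boxes $U^j_a$, for $a\in A$, such that:
\begin{enumerate}[label=(\roman*)]
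\item for any choice of $x_a\in U^j_a$, the map $a\mapsto x_a$ preserves all the orders of $A^j$;
\item for each $a\in A$, the set $F$ meets $\{z^0\cat\cdots\cat z^{j-1}\}\times U^j_a\times\dots\times U^{l-1}_a$.
\end{enumerate}
Suppose that the boxes above level $j$ have been chosen. Let $D$ be the set of all $x$ of the form of $z^j$ such that, for each $a\in A$, the set $F$ meets
$$\{z^0\cat\cdots\cat z^{j-1}\cat x\}\times U^{j+1}_a\times\dots\times U^{l-1}_a.$$
Then $D\in M_j$. Also $z^j\in D$, by (ii) at level $j+1$, or because $z\in F$ if $j=l-1$. By (III), $D$ contains a copy $\{x_a:a\in A\}$ of $A^j$. Let $U^j_a$ be a small enough box around $x_a$.

At the end, each box $U^0_a\times\dots\times U^{l-1}_a$ meets $F$, so it contains some $z_{\alpha(a)}$. By (i), these tuples form a copy of $A$. By (I), (II) and \eqref{diagonal}, the set $u=\{\alpha(a):a\in A\}$ is as required.
\end{proof}

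Taking $N=\emptyset$, with $\F$ consisting of a two-point set, shows that $\PP$ is ccc. Suppose that $p$ forces $\dot\A$ to be an $\E$-family whose age misses an unavoidable $\F$. Choose $p_\alpha\leq p$ and pairwise disjoint $e_\alpha$ with $p_\alpha\Vdash e_\alpha\in\dot\A$. The claim then gives a contradiction, so $\PP$ preserves richness. Finally, since $\PP$ is ccc, some condition forces that uncountably many $\{h_\xi\}$ are in the generic filter. The part of $\PP$ below that condition is the desired forcing.
\end{proof}

\section{Destruction of the unwanted degrees}\label{destruction}

The purpose of this section is to prove Theorem \ref{main}. We regard a set $X\subseteq\R$ of size $\aleph_1$ as a family of $1$-tuples. An uncountable $\Gamma_k$-clique then witnesses that $X$ is not $k$-entangled. Unless stated otherwise, Theorem \ref{clique} is applied with $H=[\omega_1]^k$.

The first lemma does for rich sets what Cruz's forcing does for $n$-entangled sets.

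\begin{lemma}\label{upper}
Suppose that $\E$ is rich, $n<\infty$ and $X\subseteq\E_n$ is uncountable. Then $(X,\Gamma_{n+1})$ is free.
\end{lemma}
\begin{proof}
Let $\A_0,\dots,\A_n$ be $X$-families. By thinning, and by adding one parameter if necessary, we may assume that there is $t_j\in N_j$ with $x=e(t_j)$ for all $x\cat e\in\A_j$. This is harmless, as reducts of good classes are good. Let $\K_j$ be a good class contained in the age of the parameters of $\A_j$. It suffices to check the hypotheses of Lemma \ref{antichain}.

Any two indices in $N_j$ form a small set, so by (G1) no index other than $t_j$ dictates $t_j$. Thus $j$ is loose for $J$ as soon as $t_j\notin J$ and $J\cap N_j$ is very small. Each $t_j$ has sort $n$. A very small set therefore contains at most $n-1$ of $t_0,\dots,t_n$, so two values of $j$ are loose for it. A small set $J$ omits some $t_j$. If $J\not\subseteq N_j$, then $J\cap N_j$ is a proper subset of $J$, so $j$ is loose. If $J\subseteq N_j$, then every $j'\neq j$ is loose.
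\end{proof}

Let $\Gamma^+$ and $\Gamma^-$ be the sets of constant and of non-constant types on two coordinates. We use them with $k=1$ and $d=2$, so that a clique gives the graph of an increasing or decreasing map.

\begin{lemma}[Dichotomy]\label{dichotomy}
Suppose that $\E$ is rich and $X\subseteq\R$ has size $\aleph_1$. Then one of the following holds:
\begin{enumerate}
\item $(X,\Gamma_2)$ is free;
\item there are $n$, a family $Y\subseteq X\times\E_n$ and a sign $\varepsilon$ such that $(Y,\Gamma^\varepsilon)$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
In an $X$-family, denote the index of the entry from $X$ by $t$, and give it sort $0$. By richness and Lemma \ref{expansion}, the age of every $X$-family contains a good class. (With no parameters, the age is the class of all finite linear orders, which is good.)

\medskip\noindent\emph{Case 1: The age of every $X$-family contains a good class in which no parameter index dictates $t$.}

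Given two $X$-families, choose such classes $\K_0,\K_1$ and apply Lemma \ref{antichain} with $k=2$. Both values of $j$ are loose for any very small set. If $J$ is small, one of $J\cap N_0$ and $J\cap N_1$ is empty or a proper subset of $J$, and that $j$ is loose. The reduct to the parameters of the resulting good class shows that (1) holds.

\medskip\noindent\emph{Case 2: There is an $X$-family $\A$, with parameter set $N$, such that in every good class contained in $\Age(\A)$ some $i\in N$ dictates $t$.}

Suppose that (2) fails. We treat the finitely many pairs $(i,\varepsilon)\in N\times\{+,-\}$ in turn, thinning $\A$ each time. Let $\B$ be the current subfamily of $\A$, and let $Y=\{(x,e(i)):x\cat e\in\B\}$. Since $(Y,\Gamma^\varepsilon)$ is not free, we can thin $\B$ and find $\E$-tuples $f_{i,\varepsilon}(b)$, for $b\in\B$, such that
$$\A_{i,\varepsilon}=\{(x,e(i))\cat f_{i,\varepsilon}(b):b=x\cat e\in\B\}$$
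is a $Y$-family and $R(\A_{i,\varepsilon})$ contains no good class.

For $b=x\cat e$ in the final $\B$, let $g(b)$ list without repetition the entries of $e$ and of all the $f_{i,\varepsilon}(b)$. Each real occurs in only finitely many of the tuples $x\cat g(b)$. So we may thin until they form an $X$-family in which $e$ and each $f_{i,\varepsilon}(b)$ occupy fixed places.

Let $\K$ be a good class contained in the age of this family. Its reduct to $\{t\}\cup N$ is good and is contained in $\Age(\A)$. Hence some $i\in N$ dictates $t$ in $\K$. Let $\varepsilon$ be $+$ if $<_t$ equals $<_i$, and $-$ otherwise. The reduct of $\K$ to the places of $f_{i,\varepsilon}$ is then a good class contained in $R(\A_{i,\varepsilon})$, a contradiction.
\end{proof}

Call an uncountable $X\subseteq\R$ \emph{$\E$-like} if every uncountable subset of $X$ has an uncountable subset which embeds in some $\E_n$.

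\begin{lemma}\label{degree}
Suppose that $\E$ is weakly rich and that, for finite $n$, no uncountable subset of $\E_n$ is $(n+1)$-entangled. Then $\deg(\E_n)=n$ for each $n$. Moreover, if $X$ is $2$-entangled and $\E$-like, then $\deg(X)$ is the least $m$ such that an uncountable subset of $X$ embeds in $\E_m$.
\end{lemma}
\begin{proof}
The first assertion and the inequality $\deg(X)\leq m$ are clear. Let $k\leq m$ be finite, and let $\A$ be a family of injective $k$-tuples from $X$. Thinning $k$ times, we may assume that for each $i<k$ there is a monotone map $f_i$ from $\{a(i):a\in\A\}$ into some $\E_{n_i}$. Necessarily $n_i\geq m$.

Let $i\neq j$. If $f_i(a(i))=f_j(a(j))$ for uncountably many $a$, then $a(i)\mapsto a(j)$ is monotone on these $a$, contradicting the $2$-entangledness of $X$. So, after further thinning, the tuples $\langle f_i(a(i))\rangle_{i<k}$ form an $\E$-family. Its index set is small, so it realizes all types. Since the $f_i$ are monotone, so does $\A$.
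\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{notation} we may replace GCH with $(\star_\kappa)$. We perform a finite support iteration, of length $\kappa$, of ccc forcings of size less than $\kappa$. Thus FC holds at every intermediate stage. The first step adds $\aleph_1$ Cohen reals, which we divide into uncountable sets $\E_n$ for $n\in S$. (If $S=\emptyset$, then $\E=\emptyset$.) Each later step preserves richness, so by Lemma \ref{easy} the set $\E$ is rich at every stage, including the last.

Since $\kappa^{<\kappa}=\kappa$, the usual bookkeeping lets us treat, at cofinally many stages, each set of reals of size $\aleph_1$ and each $\sigma$-centered forcing on a cardinal below $\kappa$ that appears along the way. A $\sigma$-centered forcing is simply used as an iterand. For a set $X$ we do two things.
\begin{itemize}
\item By Lemma \ref{dichotomy} and Theorem \ref{clique}, we force either that $X$ is not $2$-entangled, or that an uncountable subset of $X$ embeds in some $\E_n$.
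\item If $X\subseteq\E_n$ with $n$ finite, then by Lemma \ref{upper} and Theorem \ref{clique} we force that $X$ is not $(n+1)$-entangled.
\end{itemize}
These outcomes persist, as $\omega_1$ is preserved.

In the final model, $\mathfrak c=\kappa$ and MA$(\sigma\text{-centered})$ hold, and every set of reals of size $\aleph_1$ has been treated. Hence every $2$-entangled set is $\E$-like, and the hypotheses of Lemma \ref{degree} are satisfied. That lemma gives $\deg(\E_n)=n$ and $\Spec=S$.
\end{proof}

\section{The spectrum under Martin's axiom}\label{MAsection}

We begin with the restriction imposed by MA. The idea is to manufacture a new real from several reals of an entangled set, in such a way that its order can be controlled using only two of them.

\begin{proof}[Proof of Theorem \ref{halving}]
Let $E$ be $2k$-entangled. We may assume that $E\subseteq(-\infty,0)$. Fix a family $\{a_\alpha:\alpha<\omega_1\}$ of injective $(k+1)$-tuples from $E$. For a type $\tau$ on $k+1$, define
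$$f(\tau)=\begin{cases}\tau(0)&\text{if $\tau\res k$ is constant,}\\ \tau(k)&\text{otherwise.}\end{cases}$$
Note that
\begin{equation}\label{control}
\text{if $j<k$ and $\tau(j)=\tau(k)$, then $f(\tau)=\tau(k)$.}
\end{equation}
Write $\alpha\lhd\beta$ if $f(\type(a_\alpha,a_\beta))=+$. Since $f(-\tau)=-f(\tau)$, exactly one of $\alpha\lhd\beta$ and $\beta\lhd\alpha$ holds when $\alpha\neq\beta$.

Consider the forcing of finite subsets of $\omega_1$ on which $\lhd$ is transitive. Given a condition, surround its tuples by boxes whose projections to each coordinate are pairwise disjoint. Suppose that two conditions receive the same boxes. Their union has at most two points in each box, and the relation between points in different boxes depends only on the boxes. So the union is a condition, and the forcing is $\sigma$-linked. Some condition forces the generic set to be uncountable. By the axiom, there is an uncountable $Z\subseteq\omega_1$ linearly ordered by $\lhd$.

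Give $Z$ the topology induced by $\alpha\mapsto a_\alpha$, and let $\langle U_l\rangle_{l<\omega}$ be a base for it. Each set $Z_\alpha=\{\beta\in Z:\beta\lhd\alpha\}$ is open. Put $x_\alpha=\sum\{2^{-l}:U_l\subseteq Z_\alpha\}\geq0$. If $\alpha\lhd\beta$, then $Z_\alpha\subseteq Z_\beta$, and some $U_l$ containing $\alpha$ lies inside $Z_\beta$ but not inside $Z_\alpha$. Thus $x_\alpha<x_\beta$. Let
$$X=\{a_\alpha(i):\alpha\in Z,\ i<k\}\cup\{x_\alpha:\alpha\in Z\}.$$
The tuples $(a_\alpha\res k)\cat x_\alpha$ do not realize $(+,\dots,+,-)$. So $X$ is not $(k+1)$-entangled.

Now let $\B$ be a family of injective $k$-tuples from $X$, and let $\sigma$ be a type on $k$. Label the real $a_\alpha(i)$ by $(\alpha,i)$, and $x_\alpha$ by $(\alpha,k)$. Thin $\B$ so that the second label at each place is constant, the equalities among the first labels are the same in all tuples, and different tuples share no first label.

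If a tuple of $\B$ has an entry $x_\alpha$, then it omits $a_\alpha(j)$ for some $j<k$, and this $j$ can be chosen to depend only on the place of the entry. Replace each such $x_\alpha$ by the two entries $a_\alpha(j)$ and $a_\alpha(k)$. Give both of them the sign that $\sigma$ gives to the place of $x_\alpha$, and keep the signs of the other entries. We obtain a family of injective tuples from $E$ of length at most $2k$, so two of them realize these signs. By \eqref{control}, the corresponding members of $\B$ realize $\sigma$. Hence $X$ is $k$-entangled.
\end{proof}

Since MA also implies that there are no entangled sets \cite{AS}, the spectrum is admissible under MA. We turn to the converse. \emph{From now on, richness and freeness are meant in the weak sense.} Thus $(Y,\Gamma)$ is free when the following holds: given $Y$-families $\A_j$ and a type $\tau$ on a small $J\subseteq\bigcup_jN_j$, one can choose a pair from each $\A_j$ so that these pairs together realize $\tau$ on $J$ and a type in $\Gamma$ on the entries from $Y$.

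Fix a finite admissible $S$, and put
$$m=\max(S\cup\{2\}),\qquad k=\lfloor m/2\rfloor+1,\qquad S'=\{n\in S:n\geq k\}.$$
We work with sets $\E_n$ for $n\in S'$ only. Every small set then has at most $m$ elements, and $m<2k$.

\begin{lemma}\label{weakfree}
Suppose that $\E$ is weakly rich and $X\subseteq\R$ has size $\aleph_1$.
\begin{enumerate}
\item If no uncountable subset of $X$ embeds in any $\E_n$, then $(X,\Gamma_k)$ is free.
\item If $X\subseteq\E_n$, then $(X,\Gamma_{n+1})$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$-families $\A_j$ and a type $\tau$ on a small $J$ be given. Each $\A_j$ realizes $\tau$ on $J\cap N_j$, by weak richness. It suffices to find one $j$ for which this can be done with either sign at the entry from $X$, since that sign can then be made to disagree with another one. This is possible if $J\cap N_j=\emptyset$. It is also possible if $J\cap N_j=\{i\}$ and the map $x\mapsto e(i)$, for $x\cat e\in\A_j$, is not monotone.

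As $|J|<2k$, some $j$ has $|J\cap N_j|\leq1$. This proves (1).

For (2), if $J$ has an index of sort at most $n$, then $|J|\leq n$, so some $J\cap N_j$ is empty. Otherwise, since $n+1\geq k$, again choose $j$ with $|J\cap N_j|\leq1$. If $J\cap N_j=\{i\}$, then $x$ and $e(i)$ have different sorts. So the pairs $(x,e(i))$ form an $\E$-family with a small index set, and $x\mapsto e(i)$ is not monotone.
\end{proof}

Call a forcing $\QQ$ \emph{harmful} if there are an $\E$-family $Y=\{y_\xi:\xi<\omega_1\}$ with a small index set $d$, a type $\sigma$ on $d$, and conditions $q_\xi\in\QQ$, such that $q_\xi$ and $q_\eta$ are incompatible whenever $\type(y_\xi,y_\eta)=\sigma$. The next lemma adapts Claim 1 in the proof of \cite[Lemma 8.5]{ARS} to several sets at once.

\begin{lemma}\label{explicit}
Suppose that $\E$ is weakly rich and $\QQ$ is ccc.
\begin{enumerate}
\item If $\QQ$ is not harmful, then it preserves weak richness.
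\item If $\QQ$ is harmful and FC holds, then some ccc forcing of size $\aleph_1$ preserves weak richness and adds an uncountable antichain to $\QQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $q$ forces an $\E$-family $\dot\A$ with a small index set to omit a type $\sigma$. Choose $q_\xi\leq q$ and pairwise disjoint $y_\xi$ with $q_\xi\Vdash y_\xi\in\dot\A$. These show that $\QQ$ is harmful.

(2) Fix $Y$, $d$, $\sigma$ and the $q_\xi$ as in the definition. Choose $\ell$ with the following property:
\begin{itemize}
\item[$(\dagger)$] whenever a small set is divided into $\ell$ possibly empty pieces, some piece $J'$ has no index whose sort occurs in $d$, and the disjoint union of $J'$ and $d$ is small.
\end{itemize}
The value $\ell=m+1$ works, since then some piece is empty.

Let $H$ be the set of all $h\in[\omega_1]^\ell$ such that $\{q_\xi:\xi\in h\}$ has a lower bound. As $\QQ$ is ccc, some condition forces that $q_\xi$ is in the generic filter for uncountably many $\xi$. Hence $H$ is large. Let $\Gamma$ consist of the types on $\ell\times d$ whose restriction to some $\{j\}\times d$ is $\sigma$ or $-\sigma$.

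To see that $(Y,\Gamma)$ is free, let $Y$-families $\A_j$ and a type $\tau$ on a small $J$ be given. Choose a piece $J'=J\cap N_j$ as in $(\dagger)$. The tuples $y\cat(e\res J')$, for $y\cat e\in\A_j$, form an $\E$-family with a small index set. So they realize $\sigma\cat(\tau\res J')$, while the other families realize the other parts of $\tau$.

By Theorem \ref{clique} we can add an uncountable $\Gamma$-clique inside $H$. Lower bounds for the sets $\{q_\xi:\xi\in h\}$, as $h$ ranges over this clique, are pairwise incompatible.
\end{proof}

\begin{lemma}\label{count}
Assume that MA$_{\aleph_1}$ holds, $\E$ is weakly rich, no uncountable subset of any $\E_n$ is $(n+1)$-entangled, and every $k$-entangled set is $\E$-like. Then $\Spec=S$.
\end{lemma}
\begin{proof}
By Lemma \ref{degree}, the members of the spectrum that are at least $k$ are exactly the members of $S'$. If $S=\emptyset$, then $k=2$ and we are done. Otherwise $\E_m$ is $m$-entangled, so Theorem \ref{halving} puts every $j$ with $2\leq j<k$ in the spectrum. By admissibility, all these $j$ are in $S$ as well.
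\end{proof}

\begin{proof}[Proof of Theorem \ref{MAtheorem}(1)]
Assume $(\star_\kappa)$, and suppose first that $S$ is finite. Iterate as in the proof of Theorem \ref{main}, now with sets $\E_n$ for $n\in S'$, and preserving weak richness.

When a set $X$ is treated, use Lemma \ref{weakfree} and Theorem \ref{clique}. We make $X$ not $k$-entangled unless it has an uncountable subset which embeds in some $\E_n$. If $X\subseteq\E_n$, we make it not $(n+1)$-entangled.

The bookkeeping now lists all forcings on cardinals below $\kappa$. When it presents a ccc forcing $\QQ$, we force with $\QQ$ if it is not harmful. Otherwise we add an uncountable antichain to $\QQ$ by Lemma \ref{explicit}. A forcing of size less than $\kappa$ which is ccc in the final model has therefore been used as an iterand cofinally often. So MA and $\mathfrak c=\kappa$ hold, and Lemma \ref{count} gives $\Spec=S$.

The only infinite admissible set is $S=\{n:2\leq n<\omega\}$. Here we essentially recover the model of \cite{ARS}. Use sets $\E_n$ for all $n\in S$, and change the meaning of ``small'' to ``having at most $n$ indices of sort $n$, for each $n$''. The weak versions of Lemma \ref{basic} and of Section \ref{rich} use only that smallness is determined by the sorts and passes to subsets, so they remain true. So does Lemma \ref{explicit}, because $(\dagger)$ holds when $\ell$ exceeds the sum of the sorts occurring in $d$. Perform the iteration above, treating only the forcings $\QQ$. In the final model MA holds, $\mathfrak c=\kappa$, and each $\E_n$ is $n$-entangled. The spectrum is admissible and unbounded, so it equals $S$.
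\end{proof}

\section{More on the spectrum and forcing axioms}\label{PIDsection}

We return to a finite admissible $S$, with $m$, $k$, $S'$ as in Section \ref{MAsection} and with the original meaning of ``small''. Consider the following axiom.

\medskip\noindent
\textbf{PFA$(\E)$:} $\E$ is weakly rich, and for every proper forcing which preserves this, any $\aleph_1$ dense sets are met by a filter.

\medskip
By the definition of a small set, $\E$ is weakly rich if and only if $\bigcup_{l\geq n}\E_l$ is $n$-entangled for each $n\in S'$. In particular, when $S=\{2,\dots,\lfloor n/2\rfloor\}\cup\{n\}$ we have $S'=\{n\}$, and PFA$(\E)$ is the axiom PFA$_{n\text{-}ent}(\E)$ of \cite{Cruz} for a set of size $\aleph_1$.

\begin{proposition}\label{axiom}
PFA$(\E)$ implies MA$_{\aleph_1}$, PID and $\Spec=S$.
\end{proposition}
\begin{proof}
Todor\v{c}evi\'c \cite{T00} derives PID from PFA by means of proper forcings that add no reals. These preserve weak richness by Lemma \ref{easy}, so PID holds.

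The $\sigma$-closed collapse of $\mathfrak c$ to $\omega_1$ preserves weak richness and forces CH, hence FC. Following it by a forcing from Theorem \ref{clique} gives a proper forcing which preserves weak richness. Uncountable cliques, embeddings and antichains that such a forcing adds to ground model objects can be pulled back by meeting $\aleph_1$ dense sets.

A harmful forcing is still harmful after the collapse. By Lemma \ref{explicit}(2), either the collapse or a further ccc step gives it an uncountable antichain, so it has one already. Thus no ccc forcing is harmful, and MA$_{\aleph_1}$ follows from Lemma \ref{explicit}(1).

In the same way, apply Lemma \ref{weakfree} after the collapse. It shows that every $X$ of size $\aleph_1$ either is not $k$-entangled or has an uncountable subset which embeds in some $\E_n$. It also shows that no uncountable subset of $\E_n$ is $(n+1)$-entangled. Now apply Lemma \ref{count}.
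\end{proof}

For the consistency of the axiom we quote a preservation theorem for Neeman's iteration with side conditions of two types \cite{Neeman}. It is proved in \cite[Theorem 94]{GT} for $n=2$. The version for all $n$ is stated in \cite[Section 2]{Cruz}, where it is observed that the same proof applies.

\begin{theorem}[\cite{GT}, \cite{Cruz}]\label{neeman}
Let $\theta$ be inaccessible, let $\PP(J)$ be the Neeman iteration of proper forcings guided by $J:\theta\to H(\theta)$, and let $Z\subseteq\R$ be $n$-entangled. If every non-trivial iterand is forced to preserve the $n$-entangledness of $Z$, then $\PP(J)$ forces that $Z$ is $n$-entangled.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MAtheorem}(2)]
Let $\theta$ be supercompact. Add $\aleph_1$ Cohen reals to obtain a weakly rich $\E=\bigcup_{n\in S'}\E_n$; the cardinal $\theta$ remains supercompact. Let $J$ follow a Laver function at those stages where it names a proper forcing preserving weak richness, and let $J$ be trivial elsewhere.

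Apply Theorem \ref{neeman} to each of the sets $\bigcup_{l\geq n}\E_l$ with $n\in S'$. It shows that $\E$ is weakly rich after forcing with $\PP(J)$. The usual reflection argument for this iteration (\cite{Neeman}, \cite[Theorem 97]{GT}) then gives PFA$(\E)$ and $\mathfrak c=\aleph_2$. By Proposition \ref{axiom}, the extension satisfies MA, PID and $\Spec=S$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.
\bibitem{AS} U. Abraham and S. Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38 (1981), 161--176.
\bibitem{Arrow} K. J. Arrow, \emph{Social choice and individual values}, Wiley, 1951.
\bibitem{B} J. E. Baumgartner, \emph{All $\aleph_1$-dense sets of reals can be isomorphic}, Fund. Math. 79 (1973), 101--106.
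\bibitem{CLN} R. Carroy, M. Levine and L. Notaro, \emph{Some questions on entangled linear orders}, J. Symb. Log., to appear; arXiv:2507.17503.
\bibitem{Cruz} J. A. Cruz Chapital, \emph{There may be an $n$-entangled set but no $n+1$-entangled sets}, arXiv preprint, September 2025.
\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey theory}, second edition, Wiley, 1990.
\bibitem{GT} O. Guzm\'an and S. Todor\v{c}evi\'c, \emph{The $P$-ideal dichotomy, Martin's axiom and entangled sets}, Israel J. Math. (2024), doi:10.1007/s11856-024-2651-8.
\bibitem{KPT} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.
\bibitem{MP} C. Mart\'inez-Ranero and L. Polymeris, \emph{Entangled Suslin lines and OGA}, arXiv:2512.01065.
\bibitem{Neeman} I. Neeman, \emph{Forcing with sequences of models of two types}, Notre Dame J. Form. Log. 55 (2014), 265--298.
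\bibitem{N} L. Notaro, \emph{Open colorings and Baumgartner's axiom}, arXiv:2601.01166.
\bibitem{T85} S. Todor\v{c}evi\'c, \emph{Remarks on chain conditions in products}, Compositio Math. 55 (1985), 295--302.
\bibitem{T89} S. Todor\v{c}evi\'c, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.
\bibitem{T00} S. Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000), 251--267.
\end{thebibliography}
\end{document}
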